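\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{\max}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Global bounded classical solutions to the two-species\\
Poisson--Nernst--Planck system with steric effects\\
and arbitrary diffusion rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a bounded domain $\Om\subset\R^n$, $n\ge1$, with smooth boundary, we study the cross-diffusion system
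\[
\left\{\begin{array}{l}
u_t=\na\cdot\big(d_1\na u+u\na(a_{11}u+a_{12}v+k_1\phi)\big)+uf(u,v),\\[1mm]
v_t=\na\cdot\big(d_2\na v+v\na(a_{21}u+a_{22}v+k_2\phi)\big)+vg(u,v),\\[1mm]
-\Delta\phi=z_1u+z_2v+\varrho .
\end{array}\right.
\]
It contains the Poisson--Nernst--Planck equations with steric effects and the generalized
Busenberg--Travis population model.

We prove that for all $d_1,d_2>0$ and all positive $a_{ij}$ with $a_{11}a_{22}>a_{12}a_{21}$, smooth
compatible initial data of any size give rise to a global classical solution of the no-flux problem, and that
\[
\sup_{t>0}\Big\{\|u(\cdot,t)\|_{C^{2+\alpha}(\bom)}+\|v(\cdot,t)\|_{C^{2+\alpha}(\bom)}\Big\}<\infty .
\]
The kinetic terms may be absent. The main step is a Liouville theorem for bounded ancient solutions.
\end{abstract}

\section{Introduction}

Two ionic species with densities $u$ and $v$, diffusion rates $d_1,d_2$ and valences $z_1,z_2$, moving in the
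electric potential $\phi$ that they generate, are classically described by the Poisson--Nernst--Planck system
\begin{equation}\label{pnp}
u_t=d_1\na\cdot(\na u+z_1u\na\phi),\qquad
v_t=d_2\na\cdot(\na v+z_2v\na\phi),\qquad
-\Delta\phi=z_1u+z_2v+\varrho,
\end{equation}
where $\varrho$ is a fixed charge density. The parabolic equations in \eqref{pnp} are coupled only through terms
of lower order. Scalar methods therefore apply to each of them, and bounded solutions are automatically smooth
(see \cite{GG} for the classical theory).

\medskip\noindent
{\bf Steric repulsion as cross-diffusion.}\quad
The model \eqref{pnp} treats ions as points, which is inadequate in crowded environments such as ion channels.
In \cite{HLLE} and \cite{LE}, their finite size is taken into account by adding
$\frac12\int(g_{11}u^2+2g_{12}uv+g_{22}v^2)$ to the free energy. With $g_{21}=g_{12}$, $a_{ij}=d_ig_{ij}$ and
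$k_i=d_iz_i$, the fluxes then become $-J_1$ and $-J_2$, where
\[
J_1:=d_1\na u+u\na(a_{11}u+a_{12}v+k_1\phi),\qquad
J_2:=d_2\na v+v\na(a_{21}u+a_{22}v+k_2\phi).
\]
Allowing for kinetic terms and an applied voltage, we arrive at the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\na\cdot J_1+uf(u,v), & x\in\Om,\ t>0,\\[1mm]
v_t=\na\cdot J_2+vg(u,v), & x\in\Om,\ t>0,\\[1mm]
-\Delta\phi=z_1u+z_2v+\varrho, & x\in\Om,\ t\ge0,\\[1mm]
J_1\cdot\nu=J_2\cdot\nu=0,\qquad l\,\pa_\nu\phi+\phi=\phi_b,\qquad & x\in\pO,\ t\ge0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om .
\end{array}\right.
\end{equation}
For $k_1=k_2=0$ the potential decouples, and \eqref{0} becomes the generalized Busenberg--Travis model for two
populations that avoid crowding (\cite{BT}). The latter was derived from a particle system in \cite{CDJ}.
In both contexts the standard hypothesis is
\begin{equation}\label{H1}
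d_1,d_2>0,\qquad a_{ij}>0\ \mbox{ for } i,j\in\{1,2\},\qquad a_{11}a_{22}>a_{12}a_{21}.
\end{equation}
For ions, the last inequality says that $(g_{ij})$ is positive definite. If it is reversed, then the diffusion
matrix has a negative eigenvalue when both densities are large, and \eqref{0} is no longer parabolic.

The large-data theory of \eqref{0} has so far been a theory of weak solutions. Entropy methods provide such
solutions globally in time, both with the electric field (\cite{Hs}, \cite{HJ}) and without it (\cite{JPZ}).
For the field-free system with $d_1=d_2=0$, Lauren\c{c}ot and Matioc \cite{LM} constructed bounded weak solutions
from a family of polynomial Lyapunov functionals, and this boundedness result extends to $d_1=d_2>0$
(see \cite{GHJ}). For bounded weak solutions of systems with entropy structure there are results on partial
regularity (\cite{BRZ}) and weak-strong uniqueness (\cite{GHJ}). To the best of our knowledge it has remained
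open whether, under \eqref{H1} alone, smooth solutions of \eqref{0} can develop singularities. If $d_1\ne d_2$,
or if the field is present, even their boundedness appears to be unknown.

Global smoothness has recently been established for two other fully coupled systems with two unknowns.
Bothe \cite{Bo} treats ternary Maxwell--Stefan diffusion, where the solution is bounded from the outset and is
confined by an invariant region to a compact set on which the diffusion matrix has distinct eigenvalues.
Bai, Guo and Zhou \cite{BGZ} treat the Shigesada--Kawasaki--Teramoto system, whose principal part has the form
$\Delta\Pi(u,v)$. Neither result covers \eqref{0}. Its principal part is not of that form, the drift terms need not
respect invariant regions, and for $d_1\ne d_2$ the diffusion matrix is a Jordan block at one state on the
boundary of the positive quadrant.

\medskip\noindent
{\bf Main results.}\quad
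We show that no singularities occur, in any dimension. Besides \eqref{H1} we assume that
\begin{equation}\label{H2}
k_1,k_2,z_1,z_2\in\R,\qquad l\ge0,\qquad \varrho\in C^\infty(\bom),\qquad \phi_b\in C^\infty(\pO),
\end{equation}
and that $f,g\in C^\infty(\R^2)$ satisfy
\begin{equation}\label{H3}
f\equiv g\equiv0\qquad\mbox{or}\qquad
\limsup_{u,v\ge0,\ u+v\to\infty}\max\{f(u,v),g(u,v)\}<0 .
\end{equation}
The second option includes competitive Lotka--Volterra kinetics.

\begin{theo}\label{T1}
Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and assume \eqref{H1}--\eqref{H3}.
Let $\alpha\in(0,1)$, and let $u_0,v_0\in C^{2+\alpha}(\bom)$ be nonnegative, with $u_0\not\equiv0\not\equiv v_0$,
and such that $J_1\cdot\nu=J_2\cdot\nu=0$ on $\pO$ at $t=0$. Then \eqref{0} has a unique global classical solution with
$u,v\in C^{2+\alpha,1+\frac\alpha2}(\bom\times[0,T])$ for all $T>0$. Both $u$ and $v$ are positive in
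$\bom\times(0,\infty)$, and
\begin{equation}\label{main}
\sup_{t>0}\Big\{\|u(\cdot,t)\|_{C^{2+\alpha}(\bom)}+\|v(\cdot,t)\|_{C^{2+\alpha}(\bom)}\Big\}<\infty .
\end{equation}
\end{theo}

For positive $a_{ij}$ this covers the whole parabolic range except for the borderline case
$a_{11}a_{22}=a_{12}a_{21}$, which we do not treat. The passage from boundedness to smoothness rests on the
following rigidity property.

\begin{theo}\label{T2}
Let $n\ge1$ and assume \eqref{H1}. If $u,v\in C^{2,1}(\R^n\times(-\infty,0])$ are bounded and nonnegative and solve
\[
u_t=\na\cdot\big(d_1\na u+u\na(a_{11}u+a_{12}v)\big),\qquad
v_t=\na\cdot\big(d_2\na v+v\na(a_{21}u+a_{22}v)\big),
\]
then $u$ and $v$ are constant.
\end{theo}

Both proofs use explicit convex Riemann invariants of the diffusion matrix, each of which satisfies a scalar
parabolic inequality (Section \ref{S3}). One of them yields an $L^\infty$ bound. A power of another is a
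subsolution whose dissipation involves the full gradient of $(u,v)$. In part of the parameter range this
subsolution becomes unbounded as $v\to0$. We then control it by following the functional
\begin{equation}\label{func}
\frac1p\int w^p\psi+c\int H(u,v)\,w^{p-1}\psi,\qquad w:=L+\ln\frac Mv,
\end{equation}
in which $M$ is an upper bound for the densities, $H$ is a bounded entropy density, $\psi$ is a cutoff function
and $L$ is large (Lemma \ref{Llog}).

Several of our tools come from earlier work. The use of left eigenvectors and convexity goes back to the theory of
invariant regions (\cite{CCS}, \cite{Ku}). Characteristic curves of the same type as ours, estimates near a
coordinate axis and rescaling at a first maximum all appear in \cite{BGZ}, and spectral coordinates are central to
\cite{Bo}. Everywhere regularity was deduced from a scalar subsolution in \cite{Wi} (see also \cite{Tro}).
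The device in \eqref{func}, namely absorbing a weighted Dirichlet integral by multiplying a convex function of
bounded unknowns with a slowly varying weight, is that of \cite[Section 6]{TW}.

\section{Preliminaries}

\subsection{A normalization and local solutions}

Exchanging the species if necessary, we may assume that $d_1\le d_2$. We then replace $(u,v)$ with
$(a_{21}u,a_{12}v)$, which preserves the form of \eqref{0} and of our hypotheses. Thus it is sufficient to consider
\begin{equation}\label{norm}
a_{12}=a_{21}=1,\qquad a:=a_{11}>0,\qquad b:=a_{22}>0,\qquad ab>1,\qquad \delta:=d_2-d_1\ge0 .
\end{equation}
With $U:=(u,v)^{\sf T}$, $K:={\rm diag}(k_1,k_2)$ and $S(U):=(uf,vg)^{\sf T}$, the parabolic equations read
\begin{equation}\label{sys}
U_t=\na\cdot\big(A(U)\na U+KU\na\phi\big)+S(U),\qquad
A(U):=\begin{pmatrix}d_1+au&u\\ v&d_2+bv\end{pmatrix}.
\end{equation}
Here $\na U$ and $KU\na\phi$ are $2\times n$ matrices, and the divergence is taken in each row.
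Derivatives with respect to $U$ are denoted by $D$, and first derivatives are row vectors.
Unnumbered constants $c,C>0$ may change from line to line, and $c_1,c_2,\ldots$ are fixed within each proof.

The following standard statement is proved in the appendix.

\begin{lem}\label{Lloc}
Under the assumptions of Theorem \ref{T1} there exist $\tm\in(0,\infty]$ and a unique solution of \eqref{0} in
$\bom\times[0,\tm)$ with $U\in C^{2+\alpha,1+\frac\alpha2}(\bom\times[0,T])$ for all $T<\tm$, such that
\begin{equation}\label{ext}
\mbox{if }\tm<\infty,\qquad\mbox{then}\qquad \limsup_{t\nearrow\tm}\|U(\cdot,t)\|_{C^{2+\alpha}(\bom)}=\infty .
\end{equation}
Moreover, $u>0$ and $v>0$ in $\bom\times(0,\tm)$, and
\begin{equation}\label{mass}
\sup_{t\in(0,\tm)}\io\big(u(\cdot,t)+v(\cdot,t)\big)<\infty .
\end{equation}
\end{lem}

\subsection{Three facts on scalar parabolic equations}

For $X=(x,t)$ and $r>0$ we put $Q_r(X):=B_r(x)\times(t-r^2,t)$, $B_r:=B_r(0)$ and $Q_r:=Q_r(0,0)$.
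We shall use the local maximum principle, the weak Harnack inequality and the De Giorgi--Nash theorem in the
following forms (\cite{Mo}, \cite{Tru}, \cite[Chapter VI]{Li}).

\begin{lem}\label{Lscalar}
Let $\lambda$ be measurable with $0<\lambda_0\le\lambda\le\lambda_1$, and consider the equation
$\Psi_t=\na\cdot(\lambda\na\Psi)$ in the weak sense.
\begin{itemize}
\item[(i)] Each nonnegative subsolution $\Psi\in C^0(\overline{Q_r(X)})$ satisfies
$\Psi(X)\le \frac{C}{|Q_r|}\iint_{Q_r(X)}\Psi$ with $C=C(n,\lambda_0,\lambda_1)$.
\item[(ii)] For $\eps\in(0,1)$, each nonnegative continuous supersolution in $Q_2$ satisfies
\[
\int_{-1}^{-\eps}\int_{B_1}\Psi\le C(n,\lambda_0,\lambda_1,\eps)\inf_{B_1\times(-\frac\eps2,0)}\Psi .
\]
\item[(iii)] Each bounded solution in $Q_1$ is uniformly H\"older continuous in $Q_{1/2}$.
\end{itemize}
\end{lem}

\section{Convex Riemann invariants and their evolution}\label{S3}

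\subsection{A general construction}

Let $u>0$ and $v>0$. The row vector $(\theta,1)$ is a left eigenvector of $A(U)$ if and only if
\begin{equation}\label{P}
P(\theta,U):=\theta(a-\theta)u+(1-b\theta)v-\delta\theta=0 .
\end{equation}
Since $P(0,U)=v>0$ and $P(a,U)=(1-ab)v-\delta a<0$, this equation has two roots $\theta_\pm$, which depend smoothly on
$U$ and satisfy
\begin{equation}\label{roots}
\theta_-<0<\theta_+<a,\qquad \theta_+\theta_-=-\frac vu,\qquad P(\theta,U)=u(\theta_+-\theta)(\theta-\theta_-).
\end{equation}
If $\theta$ is one of these roots, we write $\lambda$ for the corresponding eigenvalue and $\mu$ for the other one.
The two components of $(\theta,1)A=\lambda(\theta,1)$, together with $\lambda+\mu={\rm tr}\,A$, give
\begin{equation}\label{eig}
\lambda=d_2+bv+\theta u=d_1+au+\frac v\theta,\qquad
\mu=d_1+(a-\theta)u=d_2+bv-\frac v\theta .
\end{equation}
As $\theta_\pm<a$, both eigenvalues exceed $d_1$. Their distance is
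\begin{equation}\label{gap}
\Gamma:=u(\theta_+-\theta_-)=|\theta|u+\frac v{|\theta|}\le {\rm tr}\,A(U).
\end{equation}
We further introduce
\[
N(\theta):=a-1+(b-1)\theta,\qquad q=(q_1,q_2):=\big(\theta(a-\theta),\,1-b\theta\big),\qquad
\gamma:=q_1u+\frac{q_2v}\theta .
\]
From \eqref{eig} and \eqref{gap} we read off that at a root $\theta$,
\begin{equation}\label{gamma}
q_1u=\theta(\mu-d_1),\qquad q_2v=\theta(d_2-\mu),\qquad |\gamma|\le C(1+|\theta|)\min\{\mu,\Gamma\}.
\end{equation}

The next lemma turns these identities into a scalar inequality.

\begin{lem}\label{LY}
Let $I$ be an open interval on which $\theta N(\theta)\ne0$, and let $\omega,m\in C^\infty(I)$ satisfy
\begin{equation}\label{ode}
\omega'=\frac{1-b\theta}{\theta N}\,\omega,\qquad m'=\frac{\delta\omega}N,\qquad \omega N>0 .
\end{equation}
Then $y(\theta,U):=\omega(\theta)(\theta u+v)-m(\theta)$ fulfills
\begin{equation}\label{ytheta}
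\pa_\theta y(\theta,U)=\frac{\omega(\theta)}{\theta N(\theta)}\,P(\theta,U).
\end{equation}
On the open set of all $U\in(0,\infty)^2$ for which \eqref{P} has a root $\theta=\theta(U)\in I$, define
\begin{equation}\label{kappa}
Y(U):=y(\theta(U),U),\qquad \kappa:=\frac{\omega}{N|\theta|\Gamma}>0,\qquad
\beta:=\frac{\kappa\gamma^2}{\mu\omega^2}.
\end{equation}
Then $DY=\omega\,(\theta,1)$ and $D^2Y=\kappa\,q^{\sf T}q$. Wherever a classical solution of \eqref{sys} takes values
in this set, the function $Y=Y(U)$ satisfies
\begin{align}
Y_t&\le\na\cdot\big(\lambda\na Y+(DY\,KU)\na\phi\big)-\frac{\kappa\mu}2|q\na U|^2+\beta|\na Y|^2 \nonumber\\
&\quad+\frac\kappa\mu(qKU)^2|\na\phi|^2+DY\,S(U).\label{Yineq}
\end{align}
\end{lem}

\begin{proof}
Since $N+1-b\theta=a-\theta$, it follows from \eqref{ode} that $((\theta\omega)',\omega')=\frac{\omega}{\theta N}\,q$.
This gives \eqref{ytheta}, and hence $DY=\omega\,(\theta,1)$. By \eqref{roots} we have
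$\theta\,\pa_\theta P=-|\theta|\Gamma$ at either root. Implicit differentiation of \eqref{P} thus yields
$D\theta=\frac{\theta}{|\theta|\Gamma}\,q$, so that $D^2Y=\kappa\,q^{\sf T}q$.

By \eqref{eig}, the rows of $A-\mu\,{\rm Id}$ are $u\,(\theta,1)$ and $\frac v\theta\,(\theta,1)$. Therefore
\[
DY\,A=\lambda\,DY\qquad\mbox{and}\qquad qA=\mu q+\frac\gamma\omega\,DY .
\]
Multiplying \eqref{sys} by $DY$ and writing $\xi:=q\na U\in\R^n$, we obtain
\[
Y_t=\na\cdot\big(\lambda\na Y+(DY\,KU)\na\phi\big)
-\kappa\,\xi\cdot\Big(\mu\xi+\frac\gamma\omega\na Y+(qKU)\na\phi\Big)+DY\,S(U).
\]
Two applications of Young's inequality, each consuming $\frac{\kappa\mu}4|\xi|^2$, lead to \eqref{Yineq}.
\end{proof}

\subsection{A strict subsolution at bounded densities}

To remove the term $\beta|\na Y|^2$ by passing to a power of $Y$, we need $\beta Y$ to remain bounded up to the
coordinate axes. This can be arranged by using $\theta_+$ when $a\ge1$ and $\theta_-$ when $a<1$.

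\begin{lem}\label{Lchoice}
One can choose $I$, $\omega$ and $m$ in Lemma \ref{LY} so that $Y$ is defined and positive on all of $(0,\infty)^2$,
and so that for each $M>0$ there is $C(M)>0$ for which, in $(0,M]^2$,
\begin{equation}\label{Ybound}
\beta Y\le C(M)\qquad\mbox{and}\qquad
Y\le\left\{\begin{array}{ll}C(M)&\mbox{if }a\ge1,\\[1mm] C(M)\,v^{-\frac a{1-a}}&\mbox{if }a<1.\end{array}\right.
\end{equation}
\end{lem}

\begin{proof}
In $(0,M]^2$ the gap $\Gamma$ is bounded. Hence \eqref{gamma}, \eqref{kappa} and the inequality $\mu\ge d_1$ show that
\begin{equation}\label{beta}
\beta\le C\,\frac{(1+|\theta|)^2\,\Gamma}{|\theta|\,\omega N}\le C(M)\,\frac{(1+|\theta|)^2}{|\theta|\,\omega N}.
\end{equation}

\emph{Case 1: $a\ge1$.} The affine function $N$ is positive on $(0,a]$, because $N(0)\ge0$ and $N(a)=ab-1>0$.
We take $I:=(0,a)$ and a positive solution $\omega$ of the first equation in \eqref{ode} on $(0,a]$.
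For $\theta\in(0,\frac1{2b}]$ we have
\begin{equation}\label{om}
0<\frac{\omega}{\theta N}\le2\omega' .
\end{equation}
Thus $\omega(\theta)\to0$ as $\theta\searrow0$, and $\frac\omega N$ is integrable near $0$. We set
$m(\theta):=\delta\int_0^\theta\frac\omega N\ge0$. Then $y(\theta,U)\to0$ as $\theta\searrow0$, so that by
\eqref{ytheta} and \eqref{roots},
\[
Y(U)=\int_0^{\theta_+}\frac{\omega}{\theta N}\,P(\theta,U)\,d\theta>0 .
\]
Also $Y\le\omega(\theta_+)(au+v)\le C(M)$. If $\theta_+\ge\frac1{2b}$, then $\beta\le C(M)$ by \eqref{beta}, and we
are done. Otherwise, we use that $P(\theta,U)\le(\theta_+-\theta)\Gamma$ for $\theta\in(0,\theta_+)$ and apply
\eqref{om} twice to find that
\[
Y\le2\Gamma\int_0^{\theta_+}(\theta_+-\theta)\omega'\,d\theta=2\Gamma\int_0^{\theta_+}\omega\,d\theta
\le4\Gamma\int_0^{\theta_+}\theta N\omega'\,d\theta\le C\,\Gamma\,\theta_+N(\theta_+)\,\omega(\theta_+).
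\]
The last step holds because $N$ is increasing if $a=1$, and lies between two positive constants on $[0,a]$ if $a>1$.
Together with \eqref{beta} this bounds $\beta Y$.

\emph{Case 2: $a<1$.} Now $b>1$, so that $N\le-c(1+|\theta|)$ on $I:=(-\infty,0)$. A partial fraction decomposition
shows that
\[
\omega(\theta):=-|\theta|^{-\frac1{1-a}}\,|N(\theta)|^{\frac1{1-a}-\frac b{b-1}}
\]
solves the first equation in \eqref{ode}, and clearly $\omega N>0$. We have
\begin{equation}\label{asy}
|\theta\omega|=O\big(|\theta|^{-\frac1{b-1}}\big)\ \mbox{ as }\theta\to-\infty,\qquad
|\theta\omega|=O\big(|\theta|^{-\frac a{1-a}}\big)\ \mbox{ as }\theta\nearrow0 .
\end{equation}
We may thus set $m(\theta):=\delta\int_{-\infty}^\theta\frac\omega N\ge0$, and then $y(\theta,U)\to0$ as
$\theta\to-\infty$. Both factors on the right of \eqref{ytheta} are negative for $\theta<\theta_-$, whence $Y>0$.
With $\theta=\theta_-$ we moreover have
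\[
Y=|\omega|\,(|\theta|u-v)-m\le|\theta\omega|\,u .
\]
By \eqref{beta} and \eqref{gap}, therefore, $\beta Y\le C(M)(1+|\theta|)u\le C(M)(u+\Gamma)\le C(M)$.
Finally, \eqref{roots} gives $|\theta_-|=\frac{v}{u\theta_+}\ge\frac v{aM}$, and the bound for $Y$ follows from
\eqref{asy}.
\end{proof}

The property of $Y$ that we shall actually use is the following.

\begin{lem}\label{LPhi}
Let $M>0$, and let $Y$ be as in Lemma \ref{Lchoice}. There exist $\Lambda>1$ and a positive continuous function
$\sigma$ on $(0,M]^2$ such that for each classical solution of $U_t=\na\cdot(A(U)\na U)$ with values in $(0,M]^2$,
the function $\Phi:=Y^\Lambda(U)$ satisfies
\begin{equation}\label{Phi}
\Phi_t-\na\cdot(\lambda\na\Phi)\le-\sigma(U)|\na U|^2,\qquad\mbox{where}\qquad d_1\le\lambda\le d_1+d_2+(a+b)M .
\end{equation}
\end{lem}

\begin{proof}
We choose $\Lambda$ such that $(\Lambda-1)d_1\ge1+\sup_{(0,M]^2}\beta Y$. Then \eqref{Yineq}, applied with $K=0$ and
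$S=0$, yields
\begin{align*}
\Phi_t-\na\cdot(\lambda\na\Phi)
&=\Lambda Y^{\Lambda-1}\big\{Y_t-\na\cdot(\lambda\na Y)\big\}-\Lambda(\Lambda-1)\lambda Y^{\Lambda-2}|\na Y|^2\\
&\le-\Lambda Y^{\Lambda-2}\Big\{\omega^2|(\theta,1)\na U|^2+\frac{\kappa\mu Y}2|q\na U|^2\Big\}.
\end{align*}
The vectors $q$ and $(\theta,1)$ are linearly independent, since $q_1-\theta q_2=\theta N\ne0$. The expression in the
last pair of braces is therefore a positive definite quadratic form in $\na U$ with coefficients continuous in $U$.
\end{proof}

\section{An $L^\infty$ bound}

In this section $(u,v,\phi)$ is the solution from Lemma \ref{Lloc}. At large densities the root $\theta_+$ is
available in Lemma \ref{LY} whatever the size of $a$, and the associated invariant is comparable to $u+v$.

\begin{lem}\label{LZ}
There exist a locally Lipschitz function $Z:(0,\infty)^2\to[0,\infty)$ and constants $p_0\ge3$ and $c,C>0$ such that
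\begin{equation}\label{Zcomp}
cZ(U)\le u+v\le C\,(Z(U)+1),
\end{equation}
and such that for all $p\ge p_0$ and $t\in(0,\tm)$, the function $Z=Z(U)$ satisfies
\begin{equation}\label{Zp}
\frac d{dt}\io Z^p+cp^2\io(Z+1)Z^{p-2}|\na Z|^2\le Cp^2\io(Z^{p-1}+1)|\na\phi|^2+Cp\io(Z^p+1).
\end{equation}
\end{lem}

\begin{proof}
We have $\frac1b<a$, $N(\frac1b)=a-\frac1b>0$ and $N(a)=ab-1>0$. We can thus fix $\theta_0\in(0,\frac1b)$ and an open
interval $I\supset[\theta_0,a]$ on which $\theta>0$ and $N>0$. Let $\omega>0$ and $m$ solve \eqref{ode} on $I$, and
write $s:=u+v$.

The coefficients of $u$ and $v$ in $P(\theta_0,U)$ are positive. Hence there is $s_0\ge1$ such that
$\theta_+\in(\theta_0,a)$ whenever $s\ge s_0$. Enlarging $s_0$, we find $c_1\ge1$ such that the corresponding
invariant satisfies $\frac s{c_1}\le Y\le c_1s$ for $s\ge s_0$. We define
\[
Z:=(Y-2c_1s_0)_+\quad\mbox{if } s\ge s_0,\qquad\qquad Z:=0\quad\mbox{if } s<s_0 .
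\]
This function vanishes for $s\le2s_0$, is locally Lipschitz, and fulfills \eqref{Zcomp}.

For $s\ge s_0$ we have $\lambda\ge\frac12{\rm tr}\,A\ge c(s+1)$ and $\mu\le Cs$, while $\Gamma\ge cs$ by \eqref{gap}.
Consequently $\kappa\mu\le C$. Since $|\gamma|+|qKU|\le C\mu$ by \eqref{gamma}, it follows that
\[
\beta+\frac\kappa\mu(qKU)^2\le C\kappa\mu\le C .
\]
Moreover $|DY\,KU|\le Cs$, and $DY\,S(U)\le Cs$ because $f$ and $g$ are bounded from above on $[0,\infty)^2$.
The flux in \eqref{Yineq} equals $\omega(\theta J_1+J_2)$, so its normal component vanishes on $\pO$.
Testing \eqref{Yineq} with $Z^{p-1}$ therefore gives
\begin{align*}
\frac1p\frac d{dt}\io Z^p&\le-c(p-1)\io(Z+1)Z^{p-2}|\na Z|^2+C(p-1)\io(Z+1)Z^{p-2}|\na Z|\,|\na\phi|\\
&\quad+C\io Z^{p-1}\big(|\na Z|^2+|\na\phi|^2+Z+1\big),
\end{align*}
with constants independent of $p$. For large $p$ the term $C\io Z^{p-1}|\na Z|^2$ is absorbed by half of the first
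term on the right. Young's inequality then yields \eqref{Zp}.
\end{proof}

The factor $Z+1$ in the dissipation is strong enough to dominate the electric field in every dimension.

\begin{lem}\label{Linfty}
There exists $M>0$ such that $u\le M$ and $v\le M$ in $\bom\times[0,\tm)$.
\end{lem}

\begin{proof}
It is sufficient to consider $t\ge t_0:=\min\{1,\frac12\tm\}$. First let $p=p_1:=\max\{p_0,n+1\}$. Elliptic regularity
and \eqref{Zcomp} give $\|\na\phi\|_{L^{p+1}(\Om)}\le C(1+\|Z\|_{L^{p+1}(\Om)})$. By \eqref{Zp} and Young's inequality,
\[
\frac d{dt}\io Z^p+\io Z^p+c_1\io\big|\na Z^{\frac{p+1}2}\big|^2\le C\io Z^{p+1}+C
\]
with some $c_1>0$. According to the Gagliardo--Nirenberg inequality, the right-hand side is at most
\[
c_1\io\big|\na Z^{\frac{p+1}2}\big|^2+C\Big(\io Z\Big)^{p+1}+C .
\]
In view of \eqref{mass} and \eqref{Zcomp}, $Z$ is thus bounded in $L^\infty((t_0,\tm);L^{p_1}(\Om))$. As $p_1>n$, this
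implies that $\na\phi$ is bounded in $\Om\times(t_0,\tm)$.

We now carry out a Moser--Alikakos iteration (\cite{Al}). For $p\ge p_1$, \eqref{Zp} reduces to
\[
\frac d{dt}\io Z^p+c\io\big|\na Z^{\frac p2}\big|^2\le Cp^2\io(Z^p+1).
\]
We apply the inequality $\|F\|_{L^2}^2\le\eps\|\na F\|_{L^2}^2+C\eps^{-\frac n2}\|F\|_{L^1}^2$, $\eps\in(0,1)$, to
$F=Z^{\frac p2}$, with $\eps$ a small multiple of $p^{-2}$. This shows that
\[
\frac d{dt}\io Z^p+\io Z^p\le Cp^{n+2}\Big\{\Big(\io Z^{\frac p2}\Big)^2+1\Big\}.
\]
For $p_j:=2^{j-1}p_1$ and $M_j:=\max\{1,\sup_{t\in(t_0,\tm)}\io Z^{p_j}\}$ we obtain
$M_j\le\max\{c_2^{p_j},c_2^jM_{j-1}^2\}$ for $j\ge2$, with $c_2>1$ independent of $j$. Since $\sum_j\frac j{p_j}<\infty$,
the sequence $(M_j^{1/p_j})$ is bounded. Hence $Z$ is bounded, and so is $u+v$.
\end{proof}

\section{Bounded ancient solutions. Proof of Theorem \ref{T2}}

We fix $M>0$ and let $\cS$ denote the set of all $U\in C^{2,1}(\R^n\times(-\infty,0];[0,M]^2)$ which solve
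\begin{equation}\label{pure}
U_t=\na\cdot(A(U)\na U).
\end{equation}
With $U$, also $U^R(x,t):=U(Rx,R^2t)$ belongs to $\cS$ for each $R>0$. In this section, constants may depend on $n$, $M$
and the coefficients without further mention.

\subsection{A shifted entropy and a criterion for constancy}

The Hessian of the usual logarithmic entropy is singular on the axes. As in \cite{BRZ} we modify the entropy there,
and for \eqref{pure} a shift is enough.

\begin{lem}\label{LH}
There exist $c_0,C>0$ such that for all $U\in\cS$ and $V\in[0,M]^2$ one can find a function $H$ and a vector field
$\mathcal B$ satisfying
\begin{equation}\label{Hprop}
0\le H\le C|U-V|^2,\qquad |\na H|+|\mathcal B|\le C|U-V|\,|\na U|,\qquad H_t\le\na\cdot\mathcal B-c_0|\na U|^2 .
\end{equation}
Moreover,
\begin{equation}\label{cacc}
\iint_{Q_r}|\na U|^2\le\frac C{r^2}\iint_{Q_{2r}}|U-V|^2\qquad\mbox{for all } r>0 .
\end{equation}
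\end{lem}

\begin{proof}
Let $\eps:=\min\{\frac{d_1}a,\frac{d_2}b\}$ and $h(U):=(u+\eps)\ln(u+\eps)+(v+\eps)\ln(v+\eps)$. Since $ab>1$, for
$\xi\in\R^2$ we have
\begin{align*}
\xi^{\sf T}D^2h(U)A(U)\xi
&=\frac{d_1+au}{u+\eps}\xi_1^2+\Big(\frac u{u+\eps}+\frac v{v+\eps}\Big)\xi_1\xi_2+\frac{d_2+bv}{v+\eps}\xi_2^2\\
&\ge a\xi_1^2-2|\xi_1\xi_2|+b\xi_2^2\ \ge\ c_0|\xi|^2 .
\end{align*}
Thus \eqref{Hprop} holds for $H:=h(U)-h(V)-Dh(V)(U-V)$ and $\mathcal B:=(Dh(U)-Dh(V))A(U)\na U$. Testing the last
inequality in \eqref{Hprop} with the square of a standard cutoff function gives \eqref{cacc}.
\end{proof}

For $W\in L^2(Q_r)$ with mean value $(W)_r$ over $Q_r$, we put
\[
E(W,r):=\frac1{|Q_r|}\iint_{Q_r}|W-(W)_r|^2 .
\]
The next lemma is the usual excess decay from partial regularity theory (\cite{GS}, \cite{BRZ}).

\begin{lem}\label{Lexcess}
There exist $\tau\in(0,\frac14)$ and $\eps_0>0$ such that if $U\in\cS$ and $r>0$ satisfy $E(U,r)\le\eps_0$, then
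$E(U,\tau r)\le\frac12E(U,r)$.
\end{lem}

\begin{proof}
For $V\in[0,M]^2$ the eigenvalues of $A(V)$ are real and not smaller than $d_1$. An orthogonal change of the unknowns
therefore makes the system $W_t=A(V)\Delta W$ triangular. Applying interior estimates for the heat equation to one
component after the other, we find $c_1>0$, independent of $V$, such that each weak solution of this system in
$Q_{1/2}$ with $\iint_{Q_{1/2}}|W|^2\le|Q_1|$ satisfies $E(W,\tau)\le c_1\tau^2$ for all $\tau\in(0,\frac14)$.
We fix $\tau$ such that $c_1\tau^2\le\frac14$.

By scaling we may assume $r=1$. If the claim were false, there would be $U_j\in\cS$ such that $0<e_j:=E(U_j,1)\to0$
and $E(U_j,\tau)>\frac12e_j$. We may assume that $V_j:=(U_j)_1\to V$. The functions $W_j:=e_j^{-1/2}(U_j-V_j)$ solve
$\pa_tW_j=\na\cdot(A(U_j)\na W_j)$ and satisfy $\iint_{Q_1}|W_j|^2=|Q_1|$. By \eqref{cacc}, their gradients are
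bounded in $L^2(Q_{1/2})$. The Aubin--Lions lemma provides a subsequence along which $W_j\to W$ and
$\na W_j\rightharpoonup\na W$ in $L^2(Q_{1/2})$. As $A(U_j)\to A(V)$ in $L^2(Q_1)$, the limit solves
$W_t=A(V)\Delta W$. But $E(W,\tau)\ge\frac12$, which contradicts the choice of $\tau$.
\end{proof}

Again by \eqref{cacc} and the Aubin--Lions lemma, for each $U\in\cS$ there are $R_j\to\infty$ and
$\bar U=(\bar u,\bar v)^{\sf T}$ such that
\begin{equation}\label{down}
U^{R_j}\to\bar U\ \mbox{ in } L^2(Q_1)\mbox{ and a.e.~in }Q_1,\qquad
\na U^{R_j}\rightharpoonup\na\bar U\ \mbox{ in } L^2(Q_1).
\end{equation}
The limit is a bounded weak solution of \eqref{pure} in $Q_1$. It will be enough to show that its two components
do not interact.

\begin{lem}\label{Lcrit}
Let $U\in\cS$ and assume \eqref{down}. If $\na\bar U=0$ a.e.~in $\{\bar u\bar v>0\}$, then $U$ is constant.
\end{lem}

\begin{proof}
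Since $\na\bar v=0$ a.e.~in $\{\bar v=0\}$, the hypothesis implies that $\bar u\na\bar v=0$ a.e.~in $Q_1$.
Likewise $\bar v\na\bar u=0$. Hence
\[
\bar u_t=\na\cdot\big((d_1+a\bar u)\na\bar u\big)\qquad\mbox{and}\qquad
\bar v_t=\na\cdot\big((d_2+b\bar v)\na\bar v\big)\qquad\mbox{in } Q_1 .
\]
By Lemma \ref{Lscalar} (iii) there is $r_1\in(0,\frac12)$ with $E(\bar U,r_1)<\eps_0$. Thus $E(U,r_1R_j)\le\eps_0$ for
large $j$, and Lemma \ref{Lexcess} gives $E(U,\tau^ir_1R_j)\le2^{-i}\eps_0$ for all $i\ge0$. Given $r>0$, we choose
$i_j$ such that $\tau^{i_j+1}r_1R_j<r\le\tau^{i_j}r_1R_j$. Then $i_j\to\infty$ and
$E(U,r)\le\tau^{-n-2}2^{-i_j}\eps_0$. So $E(U,r)=0$ for every $r>0$.
\end{proof}

\subsection{Coupling the entropy to powers of $\ln\frac1v$}

When $a<1$, the subsolution from Lemma \ref{LPhi} is controlled only by a negative power of $v$. We shall bound it
through high moments of $\ln\frac1v$. Their evolution produces a weighted integral of $|\na U|^2$ with a coefficient
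that is not small, and the second summand in \eqref{func} serves to absorb it.

\begin{lem}\label{Llog}
Let $p\ge3$ and $\eta\in(0,M]$, and put $r_0:=\sqrt{\eta/(4M)}\le\frac12$. There exists $C(p,\eta)>0$ such that if
$U\in\cS$ satisfies $v>0$ in $\R^n\times(-\infty,0]$ and $(v)_1\ge\eta$, then
\[
\iint_{Q_{r_0}}\Big(\ln\frac Mv\Big)^p\le C(p,\eta).
\]
\end{lem}

\begin{proof}
Let $\psi(x):=(1-|x|^2)_+^{2p}$, so that $|\na\psi|^2\le16p^2\psi^{2-\frac1p}$. With $L\ge p$ to be chosen below,
we set
\[
w:=L+\ln\frac Mv\ge L\qquad\mbox{and}\qquad J:=d_2\na w-\na(u+bv).
\]
The second equation in \eqref{pure} says that $v_t=-\na\cdot(vJ)$, that is, $w_t=\na\cdot J-J\cdot\na w$. Hence
\begin{equation}\label{wt}
\int\Theta w_t=-\int J\cdot\na\Theta-\int\Theta\,J\cdot\na w
\end{equation}
for each $\Theta\in C^1(\overline{B_1})$ vanishing on $\pa B_1$, where integrals are taken over $B_1$. We note that
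\[
J\cdot\na w\ge\frac{d_2}2|\na w|^2-C|\na U|^2\qquad\mbox{and}\qquad|J|\le C(|\na w|+|\na U|),
\]
and we abbreviate
\[
I_w:=\int w^{p-1}\psi|\na w|^2,\qquad I_U:=\int w^{p-1}\psi|\na U|^2,\qquad I_0:=\int w^{p-1}\psi^{1-\frac1p}.
\]
Until $L$ is fixed, constants may depend on $p$ but not on $L$.

\emph{Step 1: A differential inequality.} We take $\Theta=w^{p-1}\psi$ in \eqref{wt}. As $1\le1+\frac{p-1}w\le2$,
Young's inequality gives
\begin{align}
\frac1p\frac d{dt}\int w^p\psi&=-\int\Big(1+\frac{p-1}w\Big)w^{p-1}\psi\,J\cdot\na w-\int w^{p-1}J\cdot\na\psi\nonumber\\
&\le-\frac{d_2}4I_w+c_1I_U+c_1I_0 .\label{w1}
\end{align}
Next, let $H$ and $\mathcal B$ be as in Lemma \ref{LH} with $V=0$, and let $\Theta:=(p-1)Hw^{p-2}\psi$. Then
\[
\frac d{dt}\int Hw^{p-1}\psi\le-c_0I_U-\int w^{p-1}\mathcal B\cdot\na\psi
-(p-1)\int w^{p-2}\psi\,\mathcal B\cdot\na w+\int\Theta w_t .
\]
By \eqref{Hprop}, the second term on the right is at most $\frac{c_0}2I_U+CI_0$. Since $w^{p-2}\le\frac1Lw^{p-1}$, the
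third is at most $\frac CL(I_w+I_U)$. For the same reason,
\[
|\Theta|\le\frac CLw^{p-1}\psi\qquad\mbox{and}\qquad
|\na\Theta|\le\frac CLw^{p-1}\big(\psi|\na U|+\psi|\na w|+|\na\psi|\big),
\]
so that \eqref{wt} bounds the fourth term by $\frac CL(I_w+I_U+I_0)$. Altogether,
\begin{equation}\label{w2}
\frac d{dt}\int Hw^{p-1}\psi\le-\frac{c_0}2I_U+\frac{c_2}L(I_w+I_U)+c_2I_0 .
\end{equation}
We let $c_3:=\frac{4c_1}{c_0}$ and then fix $L\ge p$ so large that $\frac{c_2c_3}L\le\min\{c_1,\frac{d_2}8\}$.
The function
\[
\mathcal F(t):=\frac1p\int w^p\psi+c_3\int Hw^{p-1}\psi
\]
is comparable to $\int w^p\psi$, and in particular is bounded from below by a positive constant.
As $I_0\le\int(w^p\psi+1)\le C\mathcal F$, from \eqref{w1} and \eqref{w2} we infer that
\begin{equation}\label{w3}
\mathcal F'+\frac{d_2}8I_w\le C\mathcal F\qquad\mbox{in }(-1,0).
\end{equation}

\emph{Step 2: Superlinear damping on a set of times.} Let $\cT$ be the set of all $t\in(-1,0)$ with
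$\int v(\cdot,t)\ge\frac\eta2|B_1|$. Since $v\le M$ and $(v)_1\ge\eta$, we have $|\cT|\ge\frac\eta{2M}=2r_0^2$.
For $t\in\cT$, the set $\Sigma:=\{x\in B_1:v(x,t)\ge\frac\eta4\}$ similarly has measure at least $\frac\eta{4M}|B_1|$.
With constants now depending also on $\eta$, we thus have $\int_\Sigma\psi\ge c$, and $w\le C$ on $\Sigma$.

As $\psi$ has convex superlevel sets, the weighted Poincar\'e inequality
\[
\int|F-F_\psi|^2\psi\le C\int|\na F|^2\psi,\qquad F_\psi:=\frac{\int F\psi}{\int\psi},
\]
holds (\cite[Lemma 3]{Mo}). For $F=w^{\frac{p+1}2}$ its right-hand side is a multiple of $I_w$. Restricting the
integral on the left to $\Sigma$, we see that $F_\psi^2\le C(I_w+1)$. Hence, by H\"older's inequality,
\[
\mathcal F^{1+\frac1p}\le C\int w^{p+1}\psi\le C(I_w+1)\qquad\mbox{for } t\in\cT .
\]
So \eqref{w3} implies that $\mathcal F'+c_4{\bf 1}_{\cT}\,\mathcal F^{1+\frac1p}\le c_5\mathcal F$, whence
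\[
\frac d{dt}\Big(e^{-c_5(t+1)}\mathcal F(t)\Big)^{-\frac1p}\ge\frac{c_4}p\,{\bf 1}_{\cT}(t)\qquad\mbox{in }(-1,0).
\]
For $t\in(-r_0^2,0)$ we have $|\cT\cap(-1,t)|\ge r_0^2$. An integration therefore gives
$\mathcal F(t)\le e^{c_5}\big(\frac p{c_4r_0^2}\big)^p$, regardless of the size of $\mathcal F(-1)$.
Since $\psi\ge(\frac34)^{2p}$ in $B_{r_0}$, the claim follows.
\end{proof}

For a subsolution, one logarithmic moment of order greater than $n+2$ already implies a pointwise bound.

\begin{lem}\label{Lbdd}
Let $U\in\cS$ have positive components, and assume \eqref{down} with $\bar v\not\equiv0$. Then the function
$\Phi=Y^\Lambda(U)$ from Lemma \ref{LPhi} is bounded in $\R^n\times(-\infty,0]$.
\end{lem}

\begin{proof}
If $a\ge1$, this is contained in \eqref{Ybound}. Let $a<1$, $p:=n+3$ and $\eta:=\frac12(\bar v)_1>0$, and let $r_0$ be
as in Lemma \ref{Llog}. By \eqref{Ybound} we have $\ln_+Y^\Lambda\le C(1+\ln\frac Mv)$. Thus there is $c_1>0$ such
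that for all large $j$, the subsolution $\Phi_j:=Y^\Lambda(U^{R_j})$ satisfies
\[
\iint_{Q_{r_0}}(\ln_+\Phi_j)^p\le c_1 .
\]
Suppose that $Q_r(X)\subset Q_{r_0}$, that $\Phi_j(X)=e^s$ with $s>0$, and that $\Phi_j\le e^{s+1}$ in $Q_r(X)$.
Splitting the integral in Lemma \ref{Lscalar} (i) at the level $e^{s/2}$, we obtain
\begin{equation}\label{split}
e^s\le c_2e^{\frac s2}+c_2e^s\,r^{-n-2}s^{-p},
\end{equation}
with $c_2$ independent of $j$. We put $r(s):=(2c_2s^{-p})^{\frac1{n+2}}$. As $p>n+2$, we can fix $s_0>0$ such that
\[
c_2e^{-\frac{s_0}2}<\frac12\qquad\mbox{and}\qquad\sum_{i=0}^\infty r(s_0+i)\le\frac{r_0}4 .
\]
Then \eqref{split} fails if $s\ge s_0$ and $r=r(s)$. In other words, if $\Phi_j(X)=e^s$ with $s\ge s_0$ and
$Q_{r(s)}(X)\subset Q_{r_0}$, then $\Phi_j>e^{s+1}$ somewhere in $Q_{r(s)}(X)$.

Assume that $\Phi_j(X_0)\ge e^{s_0}$ for some $X_0\in Q_{r_0/2}$. Since $r(\cdot)$ decreases, we can then successively
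choose $X_{i+1}\in Q_{r(s_0+i)}(X_i)$ with $\Phi_j(X_{i+1})\ge e^{s_0+i+1}$. The choice of $s_0$ ensures that all these
cylinders lie in $Q_{r_0}$. This contradicts the continuity of $\Phi_j$ on $\overline{Q_{r_0}}$. Hence
$\Phi\le e^{s_0}$ in $Q_{r_0R_j/2}$ for all large $j$, and we conclude by letting $j\to\infty$.
\end{proof}

\subsection{Vanishing dissipation at large scales. Conclusion}

A bounded ancient subsolution is close to its supremum on most of any large cylinder. By \eqref{Phi}, this leaves
no room for gradients where both species are present.

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume \eqref{norm}, and that $U\in\cS$ for some $M>0$. We choose $R_j$ and $\bar U$ as in \eqref{down} and
verify the hypothesis of Lemma \ref{Lcrit}. This is trivial if $\bar u\equiv0$ or $\bar v\equiv0$, so we suppose that
neither is the case.

The function $u$ solves the linear equation $u_t=d_1\Delta u+\na\pi\cdot\na u+u\Delta\pi$, where $\pi:=au+v$, and
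the coefficients are continuous. If $u$ vanished at a point $(x_0,t_0)$, the strong maximum principle would give
$u\equiv0$ for $t\le t_0$, and hence $\bar u\equiv0$. Thus $u>0$, and likewise $v>0$. By Lemma \ref{Lbdd},
$\Phi=Y^\Lambda(U)$ is bounded. The functions
\[
\Psi_j:=\sup\Phi-Y^\Lambda(U^{R_j})
\]
are nonnegative and uniformly bounded, and by \eqref{Phi} they satisfy
\begin{equation}\label{Psi}
\pa_t\Psi_j-\na\cdot(\lambda_j\na\Psi_j)\ge\sigma(U^{R_j})|\na U^{R_j}|^2,\qquad\lambda_j:=\lambda(U^{R_j}).
\end{equation}
For each $\eps\in(0,1)$, the infimum of $\Psi_j$ over $B_1\times(-\frac\eps2,0)$ tends to zero, because the
corresponding unscaled cylinders exhaust $\R^n\times(-\infty,0)$. Lemma \ref{Lscalar} (ii) and the uniform bound thus
show that $\Psi_j\to0$ in $L^1(Q_1)$.

Let $\zeta\in C_0^\infty(Q_1)$ and $\eps\in(0,1)$, and write $F:=\Psi_j+\eps$. Testing \eqref{Psi} with
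$F^{-1/2}\zeta^2$ gives
\begin{align*}
\iint\sigma(U^{R_j})|\na U^{R_j}|^2F^{-\frac12}\zeta^2
&\le-2\iint F^{\frac12}(\zeta^2)_t-\frac12\iint\lambda_jF^{-\frac32}|\na F|^2\zeta^2
+2\iint\lambda_jF^{-\frac12}\zeta\na F\cdot\na\zeta\\
&\le C(\zeta)\iint_{Q_1}F^{\frac12}.
\end{align*}
As $F^{-1/2}\ge(1+\sup\Phi)^{-1/2}$, letting first $\eps\searrow0$ and then $j\to\infty$ shows that
$\sigma(U^{R_j})|\na U^{R_j}|^2\to0$ in $L^1_{loc}(Q_1)$.

Now let $\chi$ be continuous with compact support in $(0,\infty)^2$. Then $\chi^2\le C\sigma$ in $(0,M]^2$, so that
$\chi(U^{R_j})\na U^{R_j}\to0$ in $L^2_{loc}(Q_1)$. By \eqref{down}, the same sequence converges weakly to
$\chi(\bar U)\na\bar U$. Since $\chi$ was arbitrary, $\na\bar U=0$ a.e.~in $\{\bar u\bar v>0\}$.
\end{proof}

\section{Excluding gradient blow-up. Proof of Theorem \ref{T1}}

We return to the solution from Lemma \ref{Lloc}, which is bounded by Lemma \ref{Linfty}. On the length scale set by
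its gradient, linear theory controls its higher derivatives. The proof of this is given in the appendix.

\begin{lem}\label{Lschauder}
There exists $C>0$ with the following property. If $G\ge1$ and $T\in(G^{-2},\tm)$ are such that $|\na U|\le G$ in
$\Om\times(0,T)$, then $V(x,t):=U(G^{-1}x,G^{-2}t)$ satisfies
\[
\|V\|_{C^{2+\alpha,1+\frac\alpha2}(G\bom\times[1,G^2T])}\le C .
\]
\end{lem}

Together with Theorem \ref{T2}, this bounds the gradient itself.

\begin{lem}\label{Lgrad}
The function $\na U$ is bounded in $\Om\times(0,\tm)$.
\end{lem}

\begin{proof}
Otherwise there are $x_j\in\bom$ and $t_j\nearrow\tm$ such that
\[
G_j:=|\na U(x_j,t_j)|=\max_{\bom\times[0,t_j]}|\na U|\to\infty .
\]
We consider $V_j(x,t):=U(x_j+G_j^{-1}x,\,t_j+G_j^{-2}t)$ for $x\in G_j(\bom-x_j)$ and $t\in[1-G_j^2t_j,0]$.
These functions take values in $[0,M]^2$ and satisfy $|\na V_j(0,0)|=1$. By Lemma \ref{Lschauder} they are bounded in
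$C^{2+\alpha,1+\frac\alpha2}$. Since $\na\phi$ and $\Delta\phi$ are bounded, \eqref{sys} and the boundary conditions
show that
\[
\pa_tV_j-\na\cdot(A(V_j)\na V_j)=O(G_j^{-1}),\qquad\mbox{and}\qquad\pa_\nu V_j=O(G_j^{-1})\mbox{ on the lateral boundary.}
\]
Along a subsequence, the spatial domains converge smoothly on bounded sets to $\R^n$ or to a closed half-space. After
flattening the boundary in the latter case, the $V_j$ converge in $C^{2,1}_{loc}$ to a solution $V$ of \eqref{pure}
defined for all $t\le0$. In the half-space case $\pa_\nu V=0$, so that the even reflection of $V$ is of class $C^{2,1}$
and solves \eqref{pure} in $\R^n\times(-\infty,0]$. Either way we obtain $V\in\cS$ with $|\na V(0,0)|=1$, contrary to
Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lgrad} we can fix $G\ge1$ such that $G^{-2}<\tm$ and $|\na U|\le G$ in $\Om\times(0,\tm)$.
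Lemma \ref{Lschauder} then bounds $\|U(\cdot,t)\|_{C^{2+\alpha}(\bom)}$ uniformly for $t\in[G^{-2},\tm)$.
In view of \eqref{ext}, this shows that $\tm=\infty$ and that \eqref{main} holds. Uniqueness and positivity are part
of Lemma \ref{Lloc}.
\end{proof}

\section{Appendix: Proofs of Lemma \ref{Lloc} and Lemma \ref{Lschauder}}

Both proofs use linear problems of the form
\begin{equation}\label{lin}
W_t-A_0(x,t)\Delta W=F,\qquad\pa_\nu W=F_b\ \mbox{ on the lateral boundary,}
\end{equation}
where $A_0$ is H\"older continuous and takes values in a compact set of matrices whose eigenvalues have positive real
parts. Such a system is parabolic in the sense of Petrovskii, and it satisfies the complementing condition. Indeed,
for constant $A_0$, $\xi\in\R^{n-1}$ and ${\rm Re}\,z\ge0$ with $(\xi,z)\ne0$, the matrix $|\xi|^2+zA_0^{-1}$ has no
eigenvalue in $(-\infty,0]$. The decaying solutions of $W''=(|\xi|^2+zA_0^{-1})W$ on a half-line therefore satisfy
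$W'(0)=-(|\xi|^2+zA_0^{-1})^{1/2}W(0)$, and they vanish if $W'(0)=0$.

Hence Solonnikov's theory applies (\cite{So}, \cite[Chapter VII]{LSU}). For $F\in C^{\alpha,\frac\alpha2}$,
$F_b\in C^{1+\alpha,\frac{1+\alpha}2}$, $A_0\in C^{\alpha,\frac\alpha2}$ and compatible initial data in $C^{2+\alpha}$,
it provides a unique solution in $C^{2+\alpha,1+\frac\alpha2}$, with the corresponding global and local estimates.
It also provides local $W^{2,1}_p$ estimates in terms of $W,F\in L^p$ and
$F_b\in W_p^{1-\frac1p,\frac12-\frac1{2p}}$, for large $p$.

Let $\phi[U]$ denote the solution of the elliptic problem in \eqref{0}. The affine map $U\mapsto\phi[U]$ is continuous
from $C^0(\bom)$ to $C^1(\bom)$ and from $C^1(\bom)$ to $C^{2+\alpha}(\bom)$. Problem \eqref{0} is equivalent to
\eqref{lin} with $W=U$, $A_0=A(U)$ and
\begin{align*}
F&=F[U]:=\sum_{i=1}^n\pa_i(A(U))\,\pa_iU+K\sum_{i=1}^n\pa_iU\,\pa_i\phi[U]-(z_1u+z_2v+\varrho)KU+S(U),\\
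F_b&=F_b[U]:=-\pa_\nu\phi[U]\,A(U)^{-1}KU .
\end{align*}

\begin{proof}[Proof of Lemma \ref{Lloc}]
Let $U_0:=(u_0,v_0)^{\sf T}$ and $\mathcal X:=C^{1+\alpha,\frac{1+\alpha}2}(\bom\times[0,T])$. We consider all
$\tilde U\in\mathcal X$ with $\tilde U(\cdot,0)=U_0$ and $\|\tilde U-U_0\|_{\mathcal X}\le1$. For small $T$ these
functions are uniformly close to $U_0$, so that $A(\tilde U)$ is admissible in \eqref{lin}. On this set, $A(\cdot)$ and
$F[\cdot]$ are Lipschitz continuous into $C^{\alpha,\frac\alpha2}$, and $F_b[\cdot]$ is Lipschitz continuous into
$C^{1+\alpha,\frac{1+\alpha}2}$.

Let $U$ solve \eqref{lin} with $A_0=A(\tilde U)$, $F=F[\tilde U]$, $F_b=F_b[\tilde U]$ and initial value $U_0$. The map
$\tilde U\mapsto U$ is bounded and Lipschitz continuous into $C^{2+\alpha,1+\frac\alpha2}$, uniformly for small $T$.
For functions vanishing at $t=0$, the norm of the embedding of this space into $\mathcal X$ tends to zero with $T$.
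The contraction principle thus yields a unique local solution, with an existence time depending on the nonnegative
data only through $\|U_0\|_{C^{2+\alpha}(\bom)}$.

With $\pi:=au+v+k_1\phi$, the function $u$ solves $u_t=d_1\Delta u+\na\pi\cdot\na u+(\Delta\pi+f)u$ under the boundary
condition $d_1\pa_\nu u+u\,\pa_\nu\pi=0$. The maximum principle and Hopf's lemma give $u>0$ for $t>0$, and the same
holds for $v$. The construction can therefore be restarted, which leads to \eqref{ext}.

Finally, $\frac d{dt}\io(u+v)=\io(uf+vg)$. By \eqref{H3}, the right-hand side either vanishes or is at most
$C-c\io(u+v)$. This gives \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lschauder}]
All constants below are independent of $G$ and $T$, because the boundaries of the domains $G\Om$, $G\ge1$, are
uniformly smooth.

We have $|\na V|\le1$, and $V_t$ is the sum of a bounded function and the divergence of a bounded field. Given $x$, and
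times $t,t'$ with $r:=|t-t'|^{1/2}$ small, we average $V$ against a smooth bump function on a ball of radius $r$ in
$G\Om$ whose closure contains $x$. This average differs from $V(x,\cdot)$ by at most $2r$, and it changes by at most
$C|t-t'|/r$ between $t$ and $t'$. Hence $|V(x,t)-V(x,t')|\le C|t-t'|^{1/2}$.

Let $e(x,t):=(\na\phi)(G^{-1}x,G^{-2}t)$. The mapping properties of $\phi[\cdot]$ and the bound
$\|U(\cdot,t)\|_{C^1(\bom)}\le CG$ show that
\begin{equation}\label{e}
\|e(\cdot,t)\|_{C^{1+\alpha}(G\bom)}\le C,\qquad
\|e(\cdot,t)-e(\cdot,t')\|_{L^\infty}\le C\|V(\cdot,t)-V(\cdot,t')\|_{L^\infty}.
\end{equation}
Now $V$ solves \eqref{lin} with $A_0=A(V)$, a bounded right-hand side and $F_b=-G^{-1}(e\cdot\nu)A(V)^{-1}KV$.
Both $A_0$ and $F_b$ are Lipschitz in $x$ and $\frac12$-H\"older in $t$, with uniform bounds. Local $W^{2,1}_p$
estimates with large $p$ therefore bound $V$ in $C^{1+\alpha,\frac{1+\alpha}2}$ for $t\ge\frac12$.

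By \eqref{e} and interpolation, $e$ is bounded in the same space. Consequently, for $t\ge\frac12$ the right-hand side
is bounded in $C^{\alpha,\frac\alpha2}$ and $F_b$ is bounded in $C^{1+\alpha,\frac{1+\alpha}2}$. Local Schauder
estimates complete the proof.
\end{proof}

\end{document}
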